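\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\conv}{conv}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}

\title[Row-lexicographic orders and toric degenerations]{Row-lexicographic orders: a classification of normal sagbi degenerations of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

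\begin{document}

\begin{abstract}
Makhlin realized the toric varieties of marked chain-order polytopes as sagbi degenerations of the flag variety, using certain lexicographic orders which read a generic matrix row by row. We consider all such orders and determine exactly when the flag minors form a sagbi basis with a normal initial algebra. The criterion can be tested in polynomial time. Every order satisfying it provides a quadratic toric degeneration of each partial flag variety and a monomial basis in each irreducible representation. Makhlin's orders form an exponentially small part of this family. In an addendum we show that the sagbi property does not imply normality and is not decided in degree two.
\end{abstract}

\maketitle

\section*{Introduction}

The Pl\"ucker algebra of the variety of complete flags in $\bC^n$ is generated by the flag minors of a generic matrix $(z_{j,c})$. Whenever these minors form a sagbi basis, their initial terms define a toric degeneration of the flag variety. The Gelfand--Tsetlin degeneration (\cite{GL,KM}) and the FFLV degeneration (\cite{FFFM}) both arise in this way. Fujita~\cite{Fu} obtained a toric degeneration from every marked chain-order polytope of the Gelfand--Tsetlin poset, and Makhlin~\cite[Theorem 2.1]{M} proved that all of these can be realized as sagbi degenerations. Analogs in types B and C are given in~\cite{MM}.

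Not every monomial order works (\cite{SS}), and deciding which ones do is a central question in the theory of matching fields (\cite{MoS,CM,CMZ}). Sufficient conditions for flag varieties are given in~\cite{CM,CMZ}, and a nearly complete answer for one family of orders on Grassmannians is given in~\cite{HK}. These results concern orders obtained from a diagonal one by permuting the variables in a single row.

The orders in~\cite{M} are \textit{row-lexicographic}: they are lexicographic, and every variable in row $j$ is greater than every variable in row $j+1$. Such an order amounts to an arbitrary total order $<_j$ on $[1,n]$ for each row $j$. In this paper we extend Makhlin's theorem to all row-lexicographic orders for which the minors are a sagbi basis with a normal initial algebra, by characterizing these orders.

After renumbering, $j$ is the $<_j$-largest element of $[j,n]$ for every $j$, and the initial terms of the minors contain only the $z_{j,c}$ with $j\le c$. For a dominant weight $\la=\sum a_k\om_k$ let $\Pi_\la=\sum a_k\Pi_{\om_k}$, where $\Pi_{\om_k}$ is the convex hull of the initial exponents of the $k\times k$ flag minors. We define the \textit{states} of each row recursively. The only state of row 1 is $[1,n]$. The states of row $j+1$ are the sets $\{b\in S\mid b<_jc\}$, where $S$ is a state of row $j$ and $c\in S$. The order is \textit{thin} if, for every $j$ and every state $S$ of row $j$, at most one element of $S$ is not among the $|S|$ elements of $[j,n]$ that are $<_j$-smallest.

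\begin{introthm}[cf.\ Theorem~\ref{main}, Corollary~\ref{maincor}]
For a row-lexicographic order the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The flag minors form a sagbi basis and the initial algebra is normal.
\item For every $\la$ the polytope $\Pi_\la$ has $\dim V_\la$ lattice points.
\item The order is thin and $\Pi_{2\rho}$ has an interior point whose off-diagonal coordinates all equal 1.
\item The order is thin and an explicit directed graph with $O(n^2)$ vertices is acyclic.
\end{enumerate}
In this case the toric ideal is generated by quadrics, the toric variety of $\Pi_\la$ is a Gr\"obner degeneration of the partial flag variety given by $\la$, and the lattice points of $\Pi_\la$ index a PBW-monomial basis in $V_\la$.
\end{introthm}

We call such orders \textit{polytopal}. The construction in~\cite{M} gives at most $2^{n^2/2}$ of them. We find exponentially more.

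\begin{introthm}[cf.\ Theorem~\ref{count}]
Up to the action of the symmetric group, polytopal orders provide at least $2^{(65/128-o(1))n^2}$ toric initial ideals of the Pl\"ucker ideal. All row-lexicographic orders with the sagbi property together provide at most $(2+\sqrt2)^{n^2/2}$.
\end{introthm}

One might hope to omit normality from Theorem A, or to keep only thinness as the criterion. Neither is possible.

\begin{introthm}[cf.\ Propositions~\ref{notthin} and~\ref{degtwo}, Section~\ref{addendum}]
The sagbi property holds in degree two if and only if the order is thin. There is a thin order without the sagbi property. There is also an order with the sagbi property whose initial algebra is not normal.
\end{introthm}

A non-normal example for a reverse lexicographic order on $3\times9$ matrices was found by computer in~\cite{BC}. For the sagbi property without normality we obtain a necessary condition and a sufficient one (Proposition~\ref{graph}) but no exact criterion. Orders which are not row-lexicographic are not treated here.

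Our main tool is a linear system with auxiliary variables that describes the semigroup generated by the initial terms. The graph in Theorem A is the implication graph of this system, a notion borrowed from 2-satisfiability (\cite{APT}). The unique interior lattice point of an anticanonical polytope is familiar from the study of Newton--Okounkov bodies of flag varieties, see~\cite{Ste}.

\section{Preliminaries}

\subsection{Sagbi bases of Pl\"ucker algebras}

Fix $n\ge2$ and consider variables $z_{j,c}$ with $j\in[1,n-1]$ and $c\in[1,n]$. Elements of $[1,n]$ are called \textit{letters}, and we write $S+c$ and $S-c$ for adding and removing a letter. For a nonempty proper subset $I\subset[1,n]$ let $D_I$ be the minor in rows $1,\dots,|I|$ and columns $I$. The Pl\"ucker algebra $R$ is generated by these minors. It is graded by dominant weights of $\mathfrak{sl}_n$, with $D_I$ of degree $\om_{|I|}$, and $\dim R[\la]=\dim V_\la$. We set $\rho=\om_1+\dots+\om_{n-1}$.

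For any ordering of the letters, the \textit{standard} products, i.e.\ those whose index sets are the columns of a semistandard tableau, form a basis in $R$. Their initial terms for the corresponding diagonal order record the rows of the tableau and are pairwise distinct (\cite[Chapter 14]{MS}).

Given a monomial order, the minors form a \textit{sagbi basis} if the terms $\initial D_I$ generate the initial algebra $\initial R$. The ideal of relations between these terms is called the \textit{toric ideal}. We use the following consequence of \cite[Theorem 11.4, Corollary 11.5]{Stu}.

\begin{proposition}\label{criterion}
Suppose that the toric ideal is generated by quadrics and that the initial term of every nonzero $f\in R[\om_k+\om_l]$ is proportional to some $\initial(D_ID_J)$. Then the minors form a sagbi basis. Whenever they do, the toric ideal is an initial ideal of the Pl\"ucker ideal.
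\end{proposition}

\subsection{Row-lexicographic orders}

From now on we fix a row-lexicographic order and write $c<_jc'$ when $z_{j,c}<z_{j,c'}$. We number the letters so that $j$ is the $<_j$-largest element of $U_j=[j,n]$.

The \textit{head} of a nonempty set $C\subset U_j$ in row $j$ is its $<_j$-largest element. The \textit{tail} $C^-\subset U_{j+1}$ is obtained by removing the head. The empty set has an empty tail and the formal head 0, which is smaller than all letters. For $I\subset[1,n]$ put $I^1=I$ and let $I^{j+1}$ be the tail of $I^j$ in row $j$. If $c_j$ is the head of $I^j$, then
\[\initial D_I=\pm z_{1,c_1}\cdots z_{|I|,c_{|I|}}.\]
Thus only the restrictions of the $<_j$ to the $U_j$ matter, and we identify orders with the same restrictions.

Let $P=\{(j,c)\mid 1\le j\le n-1,\ j\le c\le n\}$ and let $\alpha(I)\in\bZ^P$ be the exponent of $\initial D_I$. These vectors generate a semigroup $\Gamma$. The sets $[1,j-1]+c$ show that $\Gamma$ generates the group $\bZ^P$. A \textit{factorization} of $\alpha\in\Gamma$ is a multiset of sets $I$ with $\sum\alpha(I)=\alpha$. For $\la=\sum a_k\om_k$ the polytope
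\[\Pi_\la=\sum_ka_k\conv\{\alpha(I)\mid |I|=k\}\]
is the part of the cone $\bR_{\ge0}\Gamma$ lying in degree $\la$. Let $u\in\bZ^P$ be the point of degree $2\rho$ with $u_{j,c}=1$ for all $c>j$. Its diagonal coordinates are $u_{j,j}=n-j$.

For $2\le j\le n-1$ the \textit{transition} $\pi_j$ is the permutation taking the position of an element of $U_j$ under $<_{j-1}$ to its position under $<_j$. Orders correspond bijectively to sequences of transitions. A \textit{rising cycle} on an interval of positions, possibly of length 1, moves the lowest element to the top and keeps the order of the others. Its inverse is a \textit{falling cycle}.

\begin{example}\label{mcop}
The orders in~\cite[Definition 2.8]{M} are those for which every transition is a product of rising cycles on disjoint intervals. Indeed, in the notation used there, row $i-1$ lists $r(i,i),\dots,r(i,n)$ increasingly. Row $i$ cuts this list before each $r(i,c)$ with $(i,c)\in O$ and moves the first letter of each piece to its end. After renumbering the letters this gives $2^{\binom{n-1}2}$ orders. For them $\Pi_\la$ is unimodularly equivalent to a marked chain-order polytope (\cite[Section 3]{M}).
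\end{example}

\subsection{States}

When working in row $j$ we write $<$ for $<_j$ and put $N=|U_j|$. We list $U_j$ as $b_1<\dots<b_N=j$. The sets $B_g=\{b_1,\dots,b_g\}$ with $g\ge0$ are called \textit{initial}. The corresponding sets of row $j-1$ are denoted by $O_g$.

\begin{definition}
Put $\cS_1=\{U_1\}$ and $\cS_{j+1}=\{S_{<c}\mid c\in S\in\cS_j\}$, where $S_{<c}=\{b\in S\mid b<_jc\}$. Members of $\cS_j$ are the \textit{states} of row $j$. Row $j$ is \textit{thin} if $|S\setminus B_{|S|}|\le1$ for all $S\in\cS_j$. The order is thin if all rows are thin.
\end{definition}

For $j\ge2$ the sets $O_0,\dots,O_N=U_j$ are states. Row $j$ fails to be thin exactly when there is a state $S$ and letters in $U_j$ with
\begin{equation}\label{pattern}
s>s'>a>a',\qquad s,s'\in S,\qquad a,a'\notin S.
\end{equation}
In a thin row, a state or initial set $S$ of size $g\ge1$ has the form
\[S=S^-+e(S),\qquad S^-=B_g-h(S),\]
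where $e(S)$ is the head and $h(S)\in B_g$. A state which is not initial is called \textit{displaced}. For displaced $S$ we have $h(S)\notin S$ and $e(S)\notin B_g$.

\begin{lemma}\label{states}
Suppose that rows $1,\dots,j$ are thin.
\begin{enumerate}[label=(\alph*)]
\item Every $T\in\cS_{j+1}$ lies in $B_{|T|+1}$, and $T\cap B_g\in\cS_{j+1}$ for all $g$.
\item If $S,S'$ are states or initial sets of row $j$ and $|S'|\le|S|$, then $|S'\setminus S|\le1$.
\item For each $g$ there is at most one $x\in B_{g-1}$ with $B_g-x\in\cS_{j+1}$, and this set is the tail of a state of row $j$. In particular, $\cS_{j+1}$ has at most two members of each size.
\item $\cS_{j+1}$ is closed under unions and intersections and has no three pairwise incomparable members. Two incomparable members can be named so that $T_2=B_g-x$ and $x\in T_1\subset B_g$, with $x<b_g$.
\end{enumerate}
\end{lemma}
\begin{proof}
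Part (a) holds because the members of $\cS_{j+1}$ are the sets $S^-\cap B_g$ with $S\in\cS_j$. Part (b) follows from thinness if one of the sets is initial. Otherwise both lie in $O_{|S|+1}$ by (a) for row $j-1$.

We prove (c) by induction on $j$, the case $j=1$ being clear. Let $B_g-x=S_{<c}$ with $x<b_g$. Then $x\notin S$ and $|S|\ge g$. If $x\notin O_g$, then the state $O_g$ has tail $B_g-x$, and at most one $x$ is of this kind. If $x\in O_g$, then $S=O_{|S|+1}-x$. Hence $O_{g+1}-x$ and $O_g-x$ are states by (a), and the former has tail $B_g-x$. At most one $x$ is of this second kind by induction. If $x$ were of the first kind and $x'$ of the second, the state $O_g-x'$ of size $g-1$ would miss two elements of $B_{g-1}$, contradicting thinness.

For (d), take an antichain with at least two members and let $T_2$ be a member with the largest maximum $b_g$. Then $T_2=B_g-x$ with $x=b_q$ and $q<g$, and every other member $T_1$ satisfies $x\in T_1\subset B_g$. If $T_1=B_{g'}-x'$ with $x'<b_{g'}$, then $B_{g'}-x$ is also in $\cS_{j+1}$, so (c) forces $g'=q$. Thus $T_1$ belongs to a chain of the form $B_q-x'\subset B_q\subset B_{q+1}\subset\cdots$, and the antichain has two members. Finally, $T_1\cup T_2=B_g$ and $T_1\cap T_2=T_1-x$ lie in $\cS_{j+1}$ by (a).
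\end{proof}

\subsection{A linear system and its graph}

Let the order be thin. The \textit{slots} of row $j\in[1,n]$ are its states and initial sets other than $U_j$. Fix a total order $\prec$ on the slots which refines comparison by size and in which $B_g$ comes first among the slots of size $g$. A \textit{rival} of a nonempty slot $S$ is a displaced state $S_0\prec S$ with $e(S_0)\notin B_{|S|}\cup S$.

Let $\alpha\in\bR^P$. Put $m=\sum_c\alpha_{1,c}$ and $\alpha_{n,n}=0$. In row $j$ we write
\[\alpha_c=\alpha_{j,c},\qquad \beta(T)=m-\sum_{c\in U_j\setminus T}\alpha_c .\]
In a factorization of $\alpha$ there are $m$ sets $I$, and $\beta(T)$ of the sets $I^j$ have their head in $T+0$.

We introduce a variable $X(j,S)$ for each state $S\ne U_j$. We also introduce variables $E(j,S)$ and $K(j,S)$ for each displaced state with $|S|\le N-2$. The index $j$ is usually omitted, and $X'(T)$ stands for $X(j+1,T)$. Put $L(S)=\beta(S)$ for initial $S$ and $L(S)=X(S)+\alpha_{h(S)}$ for displaced $S$.

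\begin{definition}
The system $\Sigma(\alpha)$ consists of the following inequalities in every row $j$. First, there are the \textit{bounds}
\[\alpha_c\ge0\ \ (c\ne j),\qquad X(S)\le\beta(S)\ \ (S\text{ an initial state}),\]
\[K(S)\ge0,\qquad E(S)\ge0,\qquad E(S)\le\alpha_{e(S)}\ \ (e(S)\ne j).\]
Second, there are the inequalities
\begin{align}
X(S)+K(S)&\le\beta(S^-)+E(S),\tag{I}\label{I}\\
L(S)+[E(S_0)]&\le X'(S^-),\tag{II}\label{II}\\
L(S)+[E(S_0)]&\le X'(S^--h(S_1))+K(S_1).\tag{III}\label{III}
\end{align}
In~\eqref{I}, $S$ is displaced with $|S|\le N-2$. In~\eqref{II} and~\eqref{III}, $S$ is any nonempty slot. The brackets mean that the inequality is imposed once without this term and once for each rival $S_0$ of $S$. In~\eqref{III}, $S_1\succ S$ is any displaced state with $|S_1|\le N-2$ and $h(S_1)\in S^-$.
\end{definition}

The set $S^--h(S_1)=S^-\cap S_1^-$ is a state by Lemma~\ref{states}(d), so~\eqref{III} makes sense. A \textit{literal} is one of the variables $X,E,K$ or its negative. Every inequality says that a sum of literals in distinct variables is at most an integral linear form in $\alpha$.

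\begin{definition}
The vertices of the directed graph $G$ are the literals. There is an arc $p\to-q$ whenever the distinct literals $p$ and $q$ occur in one such sum. A directed cycle is \textit{consistent} if it does not contain a literal together with its negative.
\end{definition}

Negating the literals and reversing the arcs preserves $G$. We call this the \textit{mirror} symmetry. By Lemma~\ref{states}(c), thinness can be tested row by row in polynomial time, and $G$ has $O(n^2)$ vertices.

\section{Toric degenerations}

This section is devoted to the following theorem.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The minors form a sagbi basis of $R$ and $\initial R$ is normal.
\item $|\Pi_\la\cap\bZ^P|=\dim V_\la$ for every dominant $\la$.
\item The order is thin and $u$ lies in the relative interior of $\Pi_{2\rho}$.
\item The order is thin and $G$ is acyclic.
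\end{enumerate}
If they hold, the toric ideal is generated by quadrics.
\end{theorem}

\begin{cor}\label{maincor}
For a polytopal order the toric variety of $\Pi_\la$ is a Gr\"obner degeneration of the partial flag variety given by $\la$. The vectors $\prod_{j<c}f_{j,c}^{\alpha_{j,c}}v_\la$ with $\alpha\in\Pi_\la\cap\bZ^P$ form a basis in $V_\la$. Here $v_\la$ is the highest weight vector, and the negative root vectors $f_{j,c}$ are ordered lexicographically by $(j,c)$.
\end{cor}
\begin{proof}
The Pl\"ucker algebra of the partial flag variety is the sum of the $R[\mu]$ with $\mu$ supported on the same fundamental weights as $\la$. It therefore inherits (i), which gives the first claim. By~\cite[Theorem 1.6]{M}, if the minors form a sagbi basis and their initial terms contain only $z_{j,c}$ with $j\le c$, then the exponents in $\initial R[\la]$ index a basis of the stated form.
\end{proof}

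We start the proof of Theorem~\ref{main} by settling the situation in degree two.

\begin{proposition}\label{notthin}
If the order is not thin, then for some $j$ there is $f\in R[\om_j+\om_{j+2}]$ whose initial exponent $\gamma$ lies outside $\bR_{\ge0}\Gamma$.
\end{proposition}
\begin{proof}
Let $j$ be the first row which is not thin and choose $S,s,s',a,a'$ as in~\eqref{pattern}. By Lemma~\ref{states}(c) there are $i<j$ and states $T_{i+1},\dots,T_j=S$ of rows $i+1,\dots,j$ with the following properties. We have $T_{i+1}=\{b\in U_i\mid b<_ic_i\}$ for some $c_i\in U_i$, and for $r>i$ the state $T_{r+1}$ is obtained from $T_r$ by removing its head $c_r$. Put $c_r=r$ for $r<i$ and let
\[f=D_{c_1,\dots,c_{j-1},s}D_{1,\dots,j-1,s',a,a'}-D_{c_1,\dots,c_{j-1},s'}D_{1,\dots,j-1,s,a,a'},\]
with columns taken in the order listed. In rows $1,\dots,j-1$ both products have the leading monomial $\prod_rz_{r,c_r}z_{r,r}$. Write $D^j$ for minors in consecutive rows starting with row $j$. By a Pl\"ucker relation the coefficient of this monomial in $f$ is
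\[D^j_sD^j_{s',a,a'}-D^j_{s'}D^j_{s,a,a'}=-D^j_aD^j_{s,s',a'}+D^j_{a'}D^j_{s,s',a}.\]
Its initial term is that of $-D^j_aD^j_{s,s',a'}$.

Suppose that a positive multiple of $\gamma$ has a factorization. Its members have sizes $j$ and $j+2$. Those of size $j+2$ have $I^{j+1}=\{s',a'\}$ and hence use up the heads $s$ in row $j$. The others have $I^j=\{a\}$. So no member has $I^j\subset S$.

On the other hand, a member with head $c_i$ in row $i$ has $I^{i+1}\subset T_{i+1}$. If $I^r\subset T_r$ with $r<j$, then the head of $I^r$ is $c_r$ or $r$. In the latter case $r\in T_r$, so $c_r=r$. Thus $I^{r+1}\subset T_{r+1}$, and eventually $I^j\subset S$, a contradiction.
\end{proof}

\begin{proposition}\label{degtwo}
If the order is thin, the initial term of every nonzero $f\in R[\om_k+\om_l]$ is proportional to some $\initial(D_ID_J)$.
\end{proposition}
\begin{proof}
Let $W$ be the span of the products $D^j_ID^j_J$, where $I,J\subset U_j$ have a given union as a multiset and a given unordered pair of sizes. We allow $D^j_\varnothing=1$. Let $Z=I\cup J$, and let $W_S\subset W$ be spanned by the products with $I\subset S$. We prove by descending induction on $j$ that, for $S\in\cS_j$ and nonzero $f\in W_S$, the term $\initial f$ is proportional to the initial term of one of the products spanning $W_S$. The proposition is the case $j=1$.

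Let $S$ be any set with $W_S\ne0$ and put $A=Z\setminus S$. Letters of $A$ have multiplicity one, and $W_S$ is the space of elements of $W$ which alternate in the columns $A$. Indeed, the spanning products alternate. Conversely, no monomial of an alternating element has two variables from the columns $A$ in one row. Order the letters with $A$ first. The leading standard product of the element then has all of $A$ in its first column, so we may subtract it and repeat. Since the symmetric groups of two overlapping sets generate the symmetric group of their union, we obtain
\begin{equation}\label{meet}
W_S\cap W_Y=W_{S\cap Y}\quad\text{whenever }Z\not\subset S\cup Y.
\end{equation}

Now take $S\in\cS_j$ and $f\in W_S$. If one of the sizes is 0, then $\dim W=1$ and we are done. Otherwise let $z_{j,x}z_{j,y}$ with $x\ge y$ be the leading monomial of $f$ in row $j$, and let $f_1$ be its coefficient. Expand $f$ in standard products, with the letters ordered $<_j$-decreasingly. Standard products with a common first row have linearly independent leading coefficients. Hence $x=\max Z$ and $f\in W_Y$, where $Y=\{c\in U_j\mid c\le y\}$.

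We first note the following. If $f\in W_{S_*\cap Y}$ for a state $S_*$, then $\initial f$ comes from a product with $I\subset S_*$. Indeed, a product with $I\subset S_*\cap Y$ contributes to $f_1$ only if $I$ has head $y$ and $J$ has head $x$. So $y\in S_*$, and $f_1$ is a combination of products $D^{j+1}_{I-y}D^{j+1}_{J-x}$ with $I-y\subset(S_*)_{<y}$. By induction $\initial f_1$ comes from a pair $I',J'$ with $I'\subset(S_*)_{<y}$. All letters of $J'$ are smaller than $x$, so the pair $I'+y$, $J'+x$ is as required.

If $x=y$, then $W_S=W_{S\cap Y}$. If $A$ has a letter greater than $y$, then $f\in W_{S\cap Y}$ by~\eqref{meet}. In both cases we take $S_*=S$. If $|A|\le1$, every product has a factor indexed by a subset of $S$, and we take $S_*=U_j$.

In the remaining case $x>y$, $|A|\ge2$, and all letters of $Z$ above $y$ lie in $S$. Since~\eqref{pattern} does not occur, $x$ is the only such letter and $y\in A$. A product with $I\subset S$ has $y\in J$ and contributes to $f_1$ only if $x\in I$. By induction $\initial f_1$ comes from a pair $I',J'$ with $I'\subset S_{<x}$, all of whose letters are smaller than $y$. The pair $I'+x$, $J'+y$ is as required.
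\end{proof}

Until the proof of Theorem~\ref{main} we assume that the order is thin. For a multiset $M$ of sets, let $F_M(S)$ be the number of its members contained in $S$. For a factorization $M$ we call the members of $M^j=\{I^j\mid I\in M\}$ the \textit{columns} in row $j$.

\begin{proposition}\label{valid}
Every factorization $M$ of $\alpha$ gives a solution of $\Sigma(\alpha)$ as follows:
\begin{itemize}
\item $X(j,S)=F_{M^j}(S)$;
\item $E(j,S)$ counts the columns with head $e(S)$ which lie in some slot $S'\preceq S$;
\item $K(j,S)$ counts the columns with $h(S)$ in the tail which lie in some slot $S'\prec S$.
\end{itemize}
\end{proposition}
\begin{proof}
The bounds are clear. The right side of~\eqref{I} counts the columns with head in $S^-+0$ and those counted by $E(S)$. These include all columns lying in $S$. A column counted by $K(S)$ does not lie in $S$, but its head does by Lemma~\ref{states}(b). So it is counted on the right as well.

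The number $L(S)$ counts the columns lying in $S$ and, for displaced $S$, those with head $h(S)$. All of them have tails in $S^-$. A column counted by $E(S_0)$ for a rival $S_0$ has a different head. It lies in a slot $S'\prec S$ with $S'\setminus S=\{e(S_0)\}$. Its tail therefore lies in $S\cap B_{|S'|}\subset S^-$. This proves~\eqref{II}. Each of the columns just considered lies in a slot preceding $S_1$. So either it is counted by $K(S_1)$ or its tail lies in $S^--h(S_1)$, which proves~\eqref{III}.
\end{proof}

For the converse, fix $\alpha\in\bZ^P$ and an integer solution of $\Sigma(\alpha)$. In row 1 we have $\beta(\varnothing)=0$. In every row $j<n$ we have $\beta(\varnothing)\le\beta(B_1)\le X'(\varnothing)$, and the last number is at most $\beta(\varnothing)$ in row $j+1$. So all the numbers $\beta(\varnothing)$, including $m$, are nonnegative.

Let $j<n$ and let $\tau$ be a list of $m$ subsets of $U_{j+1}$. An \textit{extension} of $\tau$ is a list of subsets of $U_j$ with tails $\tau$ in which each head $c$ occurs $\alpha_c$ times and the head 0 occurs $\beta(\varnothing)$ times. An extension $M$ is \textit{admissible} if $F_M(S)\ge X(S)$ for all states $S\ne U_j$. This is automatic for initial states.

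\begin{lemma}\label{onerow}
Suppose that $F_\tau(T)\ge X'(T)$ for all states $T\ne U_{j+1}$ of row $j+1$. Then $\tau$ has an admissible extension. Any two admissible extensions are connected, through admissible ones, by exchanges of two heads.
\end{lemma}
\begin{proof}
Put $d(S)=\beta(S)$ for initial $S$ and $d(S)=X(S)$ for displaced $S$. We build an extension by going through the slots in the order $\prec$. While fewer than $d(S)$ of the columns built so far lie in $S$, we take an unused tail contained in $S^-$ and give it the head of $S$. At the end all unused tails receive the head $j$.

The choice of the tail is restricted as follows. Let $|S|=g$ and suppose that $x=h(S_1)\in S^-$ for a displaced $S_1\succ S$. By Lemma~\ref{states}(a,c), the sets $S^-$ and $B_g-x$ are then the only members of $\cS_{j+1}$ of size $g-1$. In particular, $x$ is unique. We choose a tail avoiding $x$ whenever one is available. Remaining ties are broken by position in $\tau$.

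\textit{Existence.} We check the following by simultaneous induction on the steps.
\begin{enumerate}
\item A suitable tail is always available.
\item When a displaced slot $S_1$ with $|S_1|\le N-2$ is reached, at most $K(S_1)$ used tails contain $h(S_1)$.
\item After a column is built at a displaced slot $S$ with $|S|\le N-2$, the head $e(S)$ has been used at most $E(S)$ times.
\end{enumerate}
Displaced slots of size $N-1$ have head $j$. So (3) and the bounds show that no head other than $j$ is overused, and that after the slot $B_g$ all heads in $B_g+0$ are exactly used up. The result will therefore be an admissible extension.

Claim (1) for $S=\varnothing$ follows from $\beta(\varnothing)\le X'(\varnothing)$. Suppose that we are about to build a column at a slot $S$ of size $g\ge1$, and let $t$ be the number of used tails lying in $S^-$. Fewer than $d(S)$ of them have heads in $S+0$. If $S$ is displaced, at most $\alpha_{h(S)}$ have head $h(S)$. The other heads were used at rivals of $S$.

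All rivals have the same head. For initial $S$ this is because they lie in $O_g$, which has at most one element outside $B_g$. For displaced $S$ it is because they lie in $O_{g+1}$, which has one element outside $S$. Applying (3) to the last rival $S_0$ at which a column was built, if there is one, we get
\begin{equation}\label{load}
t+1\le L(S)+[E(S_0)].
\end{equation}
Together with~\eqref{II} this proves (1).

For (2), put $x=h(S_1)$ and consider the last step before $S_1$ which used a tail containing $x$. Let it occur at the slot $S$, with $g$ and $t$ as above. Every tail used so far lies in a member of $\cS_{j+1}$ of size $g-1$, so those containing $x$ lie in $S^-$. By our rule all tails lying in $S^--x$ have already been used. Hence, after this step, exactly $t+1-F_\tau(S^--x)$ used tails contain $x$. By~\eqref{load} and~\eqref{III} this number is at most $K(S_1)$.

For (3), suppose that $e(S)$ has been used $\varepsilon$ times. There are $\beta(S^-)+\varepsilon$ built columns with head in $S+0$. Their tails lie in $B_g$, so each of them lies in $S$ unless its tail contains $h(S)$. Tails used at $S$ itself avoid $h(S)$. Thus $\beta(S^-)+\varepsilon-K(S)\le X(S)$ by (2), and $\varepsilon\le E(S)$ by~\eqref{I}.

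\textit{Connectivity.} We transform any admissible extension $M$ into the one just built. Suppose that $M$ contains all columns built so far and that the next step, at the slot $S$, uses the tail $I^*$. Since $F_M(S)\ge d(S)$, the extension $M$ has a further column lying in $S$. All smaller heads in $S+0$ are used up, so this column has the head $e$ of $S$ and an unused tail $I\subset S^-$. For the same reason the head of $I^*$ in $M$ can be attached to $I$. If $I$ and $I^*$ are different members of $\tau$, we exchange their heads.

The conditions for the slots preceding $S$ are met by the columns already built. Let $S_1\succeq S$ be displaced and put $x=h(S_1)$. Both tails lie in $S_1+x$. If $x$ lies in both or in neither, $F_M(S_1)$ does not change. Otherwise our rule gives $x\in I\setminus I^*$, and $e\in S_1$ by Lemma~\ref{states}(b). So at most one of the two columns lies in $S_1$ before the exchange, and at least one does after it. Thus $M$ stays admissible and now contains the next column.
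\end{proof}

\begin{lemma}\label{twocolumns}
Let $I,J,I',J'\subset U_{j+1}$ satisfy $I\cup J=I'\cup J'$. There are $T_1,T_2\in\cS_{j+1}$ such that
\[F_{\{T_1,T_2\}}=\min\big(F_{\{I,J\}},F_{\{I',J'\}}\big)\quad\text{on }\cS_{j+1}.\]
If $C_1,C_2\subset U_j$ have tails $T_1,T_2$, then their heads can be attached to $I,J$ so that the resulting pair has $F\ge F_{\{C_1,C_2\}}$ on $\cS_j$. The same holds for $I',J'$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{states}(d). Let $T$ be the smallest state containing $I\cup J$. Among the states containing a member of each pair there are one or two minimal ones, and they lie in $T$. If there is one, call it $T_1$ and put $T_2=T$. If there are two, call them $T_1,T_2$. By minimality they contain different members of one of the pairs, so $T_1\cup T_2=T$. This proves the first claim.

After renaming $I$ and $J$, either $I\subset T_1$ and $J\subset T_2$, or $T_1,T_2$ are incomparable, $I\subset T_1\cap T_2$ and $J\subset T_1\cup T_2$. Shrinking a tail does not decrease $F$. So it suffices to attach the heads $c_1,c_2$ to $T_1-x$ and $B_g$ when $T_2=B_g-x$ and $x\in T_1\subset B_g$ are incomparable. Either attachment preserves the union of the two columns, so only states containing exactly one of $C_1,C_2$ matter.

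The pair $T_1-x+c_1$, $B_g+c_2$ works unless some state $S\supset C_2$ contains neither $x$ nor $c_1$. In that case $c_1\notin B_g$, and we may use the pair $T_1-x+c_2$, $B_g+c_1$. This works unless some state $S'\supset C_1$ contains neither $c_2$ nor all of $T_2$. But then both $S'\setminus S$ and $S\setminus S'$ have at least two elements, contradicting Lemma~\ref{states}(b).
\end{proof}

A \textit{quadratic move} replaces at most two members of a multiset without changing the sum of their exponents. The toric ideal is generated by quadrics if the factorizations of every $\alpha$ are connected by such moves.

\begin{proposition}\label{lift}
For an integer solution of $\Sigma(\alpha)$ with $\alpha\in\bZ^P$, consider the factorizations $M$ of $\alpha$ with $F_{M^j}(S)\ge X(j,S)$ for all $j,S$. This set is nonempty and is connected by quadratic moves.
\end{proposition}
\begin{proof}
Let $\cF_j$ consist of the multisets of $m$ subsets of $U_j$ which have the heads prescribed by $\alpha$ and satisfy these inequalities in rows $j,\dots,n$. We show by descending induction that $\cF_j$ is nonempty and connected by quadratic moves within $\cF_j$. The only member of $\cF_n$ consists of $m$ empty sets.

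The members of $\cF_j$ are the admissible extensions of members of $\cF_{j+1}$. By Lemma~\ref{onerow} it remains to join some extensions of $\tau,\tau'\in\cF_{j+1}$ when these differ by a move $\{I,J\}\to\{I',J'\}$. Replace this pair in $\tau$ by the pair $T_1,T_2$ of Lemma~\ref{twocolumns}. The resulting list has $F=\min(F_\tau,F_{\tau'})$ on $\cS_{j+1}$, so it has an admissible extension. Lemma~\ref{twocolumns} turns this extension into admissible extensions of $\tau$ and $\tau'$ which differ in at most two members.
\end{proof}

\begin{proposition}\label{graph}
If $G$ has no consistent cycle, then the toric ideal is generated by quadrics and the minors form a sagbi basis. If $G$ is acyclic, then moreover $\Gamma=\bR_{\ge0}\Gamma\cap\bZ^P$.
\end{proposition}
\begin{proof}
Let $y\ne y'$ be integer solutions of $\Sigma(\alpha)$ with $\alpha\in\Gamma$. Call a literal $p$ active if $p(y')>p(y)$. If increasing an active $p$ by 1 in $y$ violates an inequality, then this inequality contains $p$ and is an equality at $y$. As $y'$ satisfies it, it contains a literal $q$ with $-q$ active, and we have an arc $p\to-q$. A cycle of active literals would be consistent. So some active literal can be increased, and by induction on the distance $y$ and $y'$ are joined by changes of a single coordinate.

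Solutions differing in one coordinate give nested nonempty sets in Proposition~\ref{lift}. By Proposition~\ref{valid} every factorization lies in one of these sets. Thus the toric ideal is generated by quadrics, and Propositions~\ref{criterion} and~\ref{degtwo} give the sagbi property.

Now let $G$ be acyclic and let $\alpha\in\bR_{\ge0}\Gamma\cap\bZ^P$. By Proposition~\ref{valid} and linearity, $\Sigma(\alpha)$ has a real solution. Choose a literal $p$ with no outgoing arcs. Every inequality containing $p$ bounds it from above by an integer, so we may round $p$ up. We then regard this variable as a constant and repeat with the remaining graph. This yields an integer solution, and $\alpha\in\Gamma$ by Proposition~\ref{lift}.
\end{proof}

\begin{proposition}\label{interior}
If a lattice point $\alpha$ lies in the relative interior of $\Pi_{2\rho}$, then $\alpha=u$ and $G$ is acyclic.
\end{proposition}
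\begin{proof}
We first find a solution of $\Sigma(\alpha)$ in which all inequalities are strict. Write $\alpha$ as a combination of all the $\alpha(I)$ with positive coefficients. Take the same combination of the solutions which Proposition~\ref{valid} assigns to the single sets $I$. Every nonempty proper $C\subset U_j$ equals $I^j$ for $I=[1,j-1]\cup C$. One-letter columns make $\alpha_c\ge0$ and $E(S)\ge0$ strict. The initial set with head $e(S)$ makes $E(S)\le\alpha_{e(S)}$ strict. The column $B_{g-1}+j$ makes~\eqref{II} strict for $S=B_g$. Now decrease each $X(j,S)$ by $(2n-2j+1)\delta$ and increase each $K(j,S)$ by $(2n-2j)\delta$. For small $\delta>0$ all inequalities become strict.

In row $j$ put $o=\beta(\varnothing)=2j-2$. We claim that $\alpha_c=1$ for $c\ne j$ and that
\begin{equation}\label{window}
o+|S|-1<X(S)<o+|S|.
\end{equation}
The first claim and the upper bound hold for $j=n$ and follow together by descending induction. Indeed, \eqref{II} for $B_{N-1}$ gives $o+\sum_{c\ne j}\alpha_c<o+N$, so these $N-1$ positive integers equal 1. Then $X(S)<\beta(S)=o+|S|$ for initial $S$, and $X(S)<X'(S^-)-1<o+|S|$ for displaced $S$. Hence $\alpha=u$. The lower bound follows by ascending induction. By Lemma~\ref{states}(c) every state of row $j+1$ other than $U_{j+1}$ is the tail of a nonempty slot $S$, and $X'(S^-)>L(S)\ge o+|S|$.

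Next, we have $0<K(S)<E(S)<1$. The middle inequality follows from~\eqref{I} and~\eqref{window}. The last one is a bound if $e(S)\ne j$. Otherwise $S$ is a rival of $B_{N-1}$, and it follows from~\eqref{II} and~\eqref{window}.

So no literal has an integer value, and the integer parts are
\[\lfloor X(S)\rfloor=o+|S|-1,\quad\lfloor-X'(T)\rfloor=-o-2-|T|,\quad\lfloor E\rfloor=\lfloor K\rfloor=0,\quad\lfloor-E\rfloor=\lfloor-K\rfloor=-1.\]
Substitution shows that at $\alpha=u$ each of~\eqref{I}, \eqref{II}, \eqref{III} reads $\sum p\le1+\sum\lfloor p\rfloor$, with the sums over its literals. By strictness, the fractional parts of two literals $p,q$ in one inequality sum to less than 1. Thus the fractional part strictly increases along every arc $p\to-q$, and $G$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\Gamma$ generates $\bZ^P$, its semigroup ring is normal if and only if $\Gamma=\bR_{\ge0}\Gamma\cap\bZ^P$. So (i) implies (ii). Proposition~\ref{interior} shows that (iii) implies (iv). Proposition~\ref{graph} shows that (iv) implies (i) and the last claim.

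Assume (ii) and put $d=\binom n2$. If the order is not thin, take $\gamma$ from Proposition~\ref{notthin}, let $\la$ be its degree and put $\mu=\la+\rho$. The semigroup $\Gamma'$ generated by $\Gamma$ and $\gamma$ consists of exponents occurring in $\initial R$. The part of its cone in degree $\mu$ contains $\Pi_\mu$ and $\gamma+\Pi_\rho$. Since $\gamma\notin\Pi_\la$, this part has a volume $v$ greater than that of $\Pi_\mu$. As $\Gamma'$ contains all lattice points in a translate of its cone, we get $\dim V_{t\mu}\ge(v+o(1))t^d$. This contradicts (ii), so the order is thin.

By (ii) and Weyl's formula, the Ehrhart polynomial of $\Pi_\rho$ is $(t+1)^d$. By Ehrhart--Macdonald reciprocity, $\Pi_{2\rho}$ has one lattice point in its relative interior. Proposition~\ref{interior} now gives (iii).
\end{proof}

\section{Explicit families of orders}

In this section we apply the criterion to orders outside the family of Example~\ref{mcop}. Call the literals $X$, $E$ and $-K$ \textit{downward} and their negatives \textit{upward}. A \textit{turn} is an arc from a downward literal to an upward one. Turns come from inequalities with at least two downward literals.

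\begin{lemma}\label{turns}
Every cycle in $G$ contains a turn. If the displaced states of a row form a chain, then all turns coming from this row have the form $E(S_0)\to K(S_1)$ or $-K(S_1)\to-E(S_0)$, where for some $g$
\begin{equation}\label{crossing}
|S_0|<g\le|S_1|\qquad\text{and}\qquad h(S_1)<b_g<e(S_0).
\end{equation}
\end{lemma}
\begin{proof}
An arc between downward literals goes either from $X$ to $E$ or $-K$ in the same row, or to the next row. So there is no cycle of downward literals. By mirror symmetry there is no cycle of upward ones. If the displaced states form a chain, a displaced $S$ has no rivals and contains no $h(S_1)$ with $S_1\succ S$ displaced. Turns then come only from~\eqref{III} with $S=B_g$.
\end{proof}

For the orders in Example~\ref{mcop} the states are the $O_g$, and $h(O_g)=b_g$. There are no turns, so we recover Makhlin's theorem.

A permutation $\pi$ is \textit{almost increasing} if for every $g$ at most one $i\le g$ has $\pi(i)>g$. Equivalently, it avoids the patterns 3412, 3421, 4312 and 4321. These permutations have the generating function $(1-3x)/(1-4x+2x^2)$, see~\cite{E}. So there are at most $(2+\sqrt2)^N$ of them of length $N$. Since the $O_g$ are states, every transition of a thin order is almost increasing. No further restriction on a single transition is possible.

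\begin{proposition}
Suppose that all transitions other than $\pi_j$ are trivial. Then the minors form a sagbi basis if and only if $\pi_j$ is almost increasing, and in this case the order is polytopal.
\end{proposition}
\begin{proof}
Necessity follows from Proposition~\ref{notthin}. Let $\pi_j$ be almost increasing. Rows before $j$ have no displaced states. Row $j$ is thin and its states form a chain. In a later row every state $S$ lies in $B_{|S|+1}$, so the row is thin and~\eqref{crossing} is impossible. Its displaced states are tails of displaced states by Lemma~\ref{states}(c), so they also form a chain.

Hence all turns come from row $j$, and no downward literal of a later row lies on a cycle. The literals $-X(i,S)$ with $i\le j$ have no outgoing arcs. By mirror symmetry a cycle can only involve the variables $E,K$ of row $j$. The arcs between these are $K(S)\to E(S)$, the arcs $E(S_0)\to K(S_1)$ with $|S_0|<|S_1|$, and their mirror images. They form no cycle.
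\end{proof}

\begin{theorem}\label{count}
Polytopal orders provide at least $2^{(65/128-o(1))n^2}$ toric initial ideals of the Pl\"ucker ideal which are pairwise inequivalent under permutations of the letters. At most $(2+\sqrt2)^{n^2/2}$ orders have the sagbi property.
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{notthin} and the count of almost increasing permutations.

Take an order from Example~\ref{mcop}. Call a pair $(j,q)$ with $j$ even a \textit{site} if $\pi_j$ has a cycle on $[q,q+2]$ and $\pi_{j+1}$ has a cycle starting at $q$. At any set of sites replace the rising 3-cycle by the falling one. We claim that the result is polytopal.

Suppose inductively that the states of an even row $j$ are the $O_g$. They form a chain and the row is thin. We have $h(O_g)=b_g$, except that $O_{q+1}=B_{q+2}-b_q$ at a modified site. So~\eqref{crossing} would require $g=q+1$, but all smaller states lie in $B_{q+1}$. Row $j$ thus gives no turns.

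The states of row $j+1$ are, in its own notation, the $O_g$ and one further set between $O_{q-1}$ and $O_{q+1}$ for each modified site. Since a cycle starts at $q$, we have $O_{q-1}=B_{q-1}$, and one of the two states of size $q$ is $B_q$. So the displaced states form a chain, and every state has an initial tail. Hence row $j+1$ is thin and gives no turns, and the induction continues. The claim follows from Lemma~\ref{turns}.

Now choose the starting order uniformly at random. Each gap between consecutive positions then separates two cycles with probability $1/2$, independently of the others. Each of the $(1/4+o(1))n^2$ possible pairs $(j,q)$ is therefore a site with probability at least $1/32$. The starting order can be recovered from the modified one. By Jensen's inequality we obtain at least $2^{\binom{n-1}2+(1/128-o(1))n^2}$ polytopal orders.

It remains to see that at most $2^n$ orders, with any numbering of the letters, share a toric ideal. Suppose that the set $Q=[1,j-1]$ is known and that $a>b>c$ lie in $U_j$. Among the products
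\[D_{Q+a}D_{Q+b+c},\qquad D_{Q+b}D_{Q+a+c},\qquad D_{Q+c}D_{Q+a+b}\]
exactly the first two have the same initial monomial. So the ideal determines the smallest element of every triple. This leaves at most two choices for $<_j$, and each determines the letter $j$.
\end{proof}

\section{Addendum: sagbi bases without normality}\label{addendum}

Polytopal orders have the sagbi property, and orders with the sagbi property are thin. The two examples below show that neither implication can be reversed. We list each row increasingly and write sets of letters as words.

\begin{example}
Let $n=8$. Let row 1 be $47385621$, let row 2 be $4875632$, and let each later row $j$ be $8,7,\dots,j$. Apart from the $O_g$, the states are $47$ in row 3, $7$ and $875$ in row 4. One checks that all rows are thin. Consider
\[f=D_{874}D_{1356}D_{1235}D_{168}D_{167}-D_{837}D_{178}D_{165}D_{1645}D_{1236},\]
with columns taken in the order listed. Both products have the heads $8,1,1,1,1$ in row 1 and $2,3,6,6,7$ in row 2. With $x_c=z_{4,c}/z_{3,c}$, the coefficient of the corresponding monomial is
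\[z_{3,3}z_{3,4}z_{3,5}^2z_{3,6}z_{3,7}z_{3,8}\big((x_6-x_5)(x_5-x_3)-(x_5-x_4)(x_6-x_3)\big).\]
Its initial term comes from $-x_5^2$. In a factorization of the exponent of $\initial f$ the sets $I^3$ must therefore be $35,45,6,7,8$. This forces the sets $I^2$ to be $235,645,36,67,78$. None of these lies in $473$, so none can receive the head 8 in row 1. Thus the minors are not a sagbi basis.
\end{example}

\begin{example}
Let $n=9$. The table gives rows 1 to 6 and their displaced states, listed in the order $\prec$. Rows 7 and 8 are $987$ and $98$ and have no displaced states. The order is thin.
\begin{center}
\begin{tabular}{c|l|l}
$j$&order on $U_j$&displaced states\\\hline
1&867954321&\\
2&89657432&86, 867, 8679\\
3&9657843&8, 89, 86, 896, 8965\\
4&967854&6, 965, 9657\\
5&98765&96, 967\\
6&9876&97
\end{tabular}
\end{center}
Put $\psi=X(4,965)$. The graph contains the paths
\begin{align*}
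-\psi&\to-E(3,8)\to-X(3,8)\to K(2,867)\to E(2,867)\to X(3,896)\to E(3,896)\to\psi,\\
\psi&\to X(5,96)\to E(5,96)\to K(5,967)\to-X(5,967)\to-E(4,965)\to-\psi,
\end{align*}
so the order is not polytopal. We show that every cycle contains both $\psi$ and $-\psi$.

By Lemma~\ref{turns} only rows 3 and 5 give turns. Every turn from row 3 has an endpoint $\pm K(3,86)$. The successors of $K(3,86)$ are $-X(3,86)$ and $E(3,86)$. The first leads only to the sink $-X(2,867)$, and the second only to literals $X(4,S)$. A cycle through the latter must use a turn from row 5. By mirror symmetry every cycle therefore uses a turn from row 5.

These turns end in $K(5,967)$ and $-E(5,96)$. From them, before reaching $-\psi$, one can only pass through the literals
\[-X(5,967),\qquad-X(5,96),\qquad-E(4,965)\]
or end in one of the sinks $E(5,967)$, $-K(5,96)$, $-K(4,965)$, $-X(4,9657)$. So every cycle contains $-\psi$, and by mirror symmetry also $\psi$.

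Hence no cycle is consistent. By Proposition~\ref{graph} the minors form a sagbi basis and the toric ideal is generated by quadrics. By Theorem~\ref{main} the initial algebra is not normal.
\end{example}

\end{document}
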